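\documentclass{llncs}

\usepackage{amsmath,amssymb,microtype,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.00in]{geometry}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\title{An Elementary Proof of the Adversarial Noise Threshold for Undirected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hoza and Schulman proved that a $T$-round protocol on a connected, undirected network with $n$ parties and $m$ edges can be simulated in $\O\left(\frac{m \log n}{n} T\right)$ rounds against an adversary who flips an $\Omega\left(\frac1n\right)$ fraction of the bits. Their proof combines spectral sparsification, an approximate max-flow min-cut theorem, randomized rounding, Leighton--Maggs--Rao scheduling, and the Rajagopalan--Schulman compiler.

We prove the same theorem from first principles, with explicit constants. A single greedy procedure chooses a sparse subnetwork, the routes through it, and their timing. A variant of the Rajagopalan--Schulman compiler then removes the noise. Each of the two parts is analyzed by one potential function.
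\end{abstract}

\section{Introduction}

We study how much adversarial noise a synchronous distributed computation can survive. Rajagopalan and Schulman~\cite{rs94} gave the first coding scheme for general networks, under stochastic noise. Jain, Kalai, and Lewko~\cite{jkl15} took up adversarial noise, and observed that an error rate of order $\frac1n$ is enough to isolate one of the $n$ parties. Hoza and Schulman~\cite{hs14} showed that a sufficiently small constant times $\frac1n$ can be tolerated on every connected, undirected network, at a slowdown of $\O\left(\frac{m\log n}{n}\right)$.

We work in their model. In every round, one bit travels in each direction over each edge of the network in use. The adversary sees the inputs and all past communication, and may flip a given fraction of all the bits transmitted. The topology is known to everyone, and a simulation is allowed to run on a subnetwork. Our aim is a short proof of the main theorem of~\cite{hs14} that relies on no outside result.

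\subsection{Outline of our results}

We keep the overall plan of~\cite{hs14}: move the protocol to a subnetwork with $\O(n)$ edges, and then protect it against noise. We carry it out as follows.
\begin{enumerate}[(a)]
\item We prove a counterpart of the fact that graphs of large girth are sparse, for graphs whose edges are available only at certain times (Lemma~\ref{lem:sparse}).
\item We treat the messages of one round one at a time. If a message can reach its destination through the present subnetwork using only vacant time slots, we book those slots for it. If it cannot, we add its own edge to the subnetwork. By (a), at most $10n$ edges are ever added (Proposition~\ref{prop:route}).
\item We give a compiler in which each party repeatedly edits her outgoing transcripts toward what she currently believes they should be (Proposition~\ref{prop:code}). Score a transcript by the length of its correct prefix minus the length of the remainder. The lowest score in the network rises after every step in which all parties decode correctly, and it never falls by more than $1$ in a step.
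\end{enumerate}
Together these give Theorem~\ref{thm:main}. We do not address the results of~\cite{hs14} on directed networks or per-edge error budgets.

\subsection{Prior work}

Interactive coding originates with Schulman; see~\cite{sch96} and the survey~\cite{gel17}. From his two-party scheme we take tree codes, the idea of transmitting corrections to a transcript, and the idea of measuring progress as correct length minus incorrect length. Lemmas~\ref{lem:code} and~\ref{lem:decode}, on the existence and decoding of tree codes, are standard (see~\cite{sch96,br11,pud16}) and are proved here only for completeness. Our compiler is a variant of that of~\cite{rs94}. Gelles, Kalai, and Ramnarayan~\cite{gkr19} analyze a different multiparty scheme by means of a network-wide potential.

Our routing procedure descends from the greedy spanner of Alth\"ofer et al.~\cite{add93}, as does the device of looking at the last edge added to a cycle. Kyng, Meierhans, and Z\"ocklein~\cite{kmz24} use a greedy spanner that also avoids congested edges. With a suitable congestion threshold, their method supplies the paths needed in~\cite{hs14}, but scheduling those paths still calls for the theorem of Leighton, Maggs, and Rao~\cite{lmr94}. We avoid that theorem by being greedy about time as well. Lemma~\ref{lem:sparse}, which makes this possible, is related to the doubling argument from gossip theory that bounds two-path-free temporal graphs by $\O(n\log n)$ edges; see Carnevale, Casteigts, and Schindl~\cite{ccs26}. There each edge is available once, whereas here most edges are available at any given time, and we need a linear bound. A logarithmic potential of a similar flavor appears in the analysis of parallel greedy spanners by Haeupler, Hershkowitz, and Tan~\cite{hht23}.

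The closest work is~\cite{hs14} itself, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. (Censor-Hillel, Gelles, and Haeupler~\cite{cgh17} run its compiler over a spanner, but for asynchronous protocols and with a different overhead.) The proofs differ in two ways. (a) That proof obtains its schedule from a spectral sparsifier~\cite{dcshs11}, a bound on the flow-cut gap~\cite{llr95}, randomized rounding, a step that shortens long paths, and~\cite{lmr94}. Lemma~\ref{lem:sparse} and the greedy procedure replace all five. (b) Its compiler is analyzed, following~\cite{rs94}, by a case analysis that traces errors through space and time. That analysis gives finer information, which Theorem~\ref{thm:main} does not need. Lemma~\ref{lem:progress} replaces it.

\subsection{Notation}

Graphs are simple and undirected, with $n \geq 2$ vertices. An edge $uv$ consists of two \emph{channels}, $(u,v)$ and $(v,u)$. In a deterministic protocol, the bits that a party sends in a round are a function of her input and the bits she received in earlier rounds. We take this function to be defined on all histories, extending it arbitrarily if necessary. A simulation \emph{succeeds} if each party learns all the bits that she would have received in the noiseless run. It \emph{tolerates the bit error rate} $\rho$ if it succeeds, on every input, whenever at most a $\rho$ fraction of its transmitted bits are flipped. A randomized protocol is handled by having the parties toss their coins in advance and treat them as input, so we consider only deterministic protocols.

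\section{The Noise Threshold on Undirected Networks}

\begin{theorem}[Hoza and Schulman~\cite{hs14}] \label{thm:main}
Let $G$ be a connected graph with $n$ vertices and $m$ edges. Every $T$-round protocol on $G$ has a deterministic simulation, on a subgraph with at most $10n$ edges, that tolerates the bit error rate $\frac{1}{5120n}$ and has round complexity
\[
16\left(4\lceil 4\ln n\rceil \left\lceil \frac{2m}{n}\right\rceil + 1\right) T = \O\left(\frac{m \log n}{n}\,T\right).
\]
\end{theorem}

\subsection{The compiler}

The following proposition deals with the noise. It is proved in full in Appendix~\ref{apx:compiler}.

\begin{proposition} \label{prop:code}
Let $H$ be a connected graph with $h$ edges. Every $T$-round protocol on $H$ has a deterministic $16T$-round simulation on $H$ that succeeds whenever at most $T/16$ bits are flipped. As $32hT$ bits are transmitted, it tolerates the bit error rate $\frac{1}{512h}$.
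\end{proposition}

The rest of this section moves a given protocol onto a subgraph with $h \leq 10n$.

\subsection{Sparsification}

Put $L = \lceil 4\ln n\rceil$. Let $H$ be a graph on $n$ vertices, and let $E_1,\dots,E_L$ be sets of edges of $H$. We think of $E_t$ as the edges available at time $t$. A \emph{unimodal cycle} is a cycle of $H$, together with a label on each of its edges, such that
\begin{enumerate}[(i)]
\item an edge with label $t$ belongs to $E_t$, and
\item the cycle consists of two paths with a common start and a common end, along each of which the labels strictly increase.
\end{enumerate}

\begin{lemma} \label{lem:sparse}
Suppose $H$ has $h$ edges, each $E_t$ omits at most $b$ of them, and there is no unimodal cycle. Then $h \leq 2(b+n)$.
\end{lemma}

The idea is to let the vertices gossip. Without unimodal cycles, the two ends of a typical edge know mostly different things, so their knowledge grows exponentially. This cannot go on for $L$ time steps.

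\begin{proof}
At time $0$ each vertex knows only her own name. At time $t = 1,\dots,L$, the endpoints of each edge of $E_t$ tell each other all the names they knew at time $t-1$. Let $K_t(v)$ be the set of names that $v$ knows at time $t$.

Fix a vertex $x$. For each $v \neq x$ who ever learns $x$, choose as the parent of $v$ one neighbor who tells her $x$ at the time she first learns it, and label the edge between them with that time. This defines a tree $F_x$, rooted at $x$, whose labels strictly increase away from the root.

Now fix $t$. For $e = uv \in E_t$, write
\[
I_e = K_{t-1}(u) \cap K_{t-1}(v), \qquad U_e = K_{t-1}(u) \cup K_{t-1}(v).
\]
We claim that if $x \in I_e$, then $e$ is an edge of $F_x$. Suppose not. Let $a$ be the lowest common ancestor of $u$ and $v$ in $F_x$, and assume by symmetry that $a \neq v$. All labels on the tree paths from $a$ to $u$ and from $a$ to $v$ are less than $t$. Extending the first path by $e$, with label $t$, therefore completes a unimodal cycle, a contradiction.

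For each $e \in E_t$ and each $x \in I_e$, charge $1/|U_e|$ to the endpoint of $e$ that is the child in $F_x$. A vertex $w$ has at most one parent in each tree, so she is charged at most once for each $x \in K_{t-1}(w)$, and for no other $x$. Each of her charges is at most $1/|K_{t-1}(w)|$, so she pays at most $1$ in all. Hence
\begin{equation} \label{eqn:overlap}
\sum_{e \in E_t} \frac{|I_e|}{|U_e|} \leq n.
\end{equation}

On the other hand, both ends of $e = uv \in E_t$ know all of $U_e$ at time $t$. Since $\ln y \geq 1 - 1/y$ for $y>0$,
\begin{equation} \label{eqn:growth}
\ln\frac{|K_t(u)|}{|K_{t-1}(u)|} + \ln\frac{|K_t(v)|}{|K_{t-1}(v)|}
\;\geq\; 2 - \frac{|K_{t-1}(u)| + |K_{t-1}(v)|}{|U_e|}
\;=\; 1 - \frac{|I_e|}{|U_e|}.
\end{equation}
Let $\Psi_t$ be the sum of $\ln|K_t(u)| + \ln|K_t(v)|$ over all edges $uv$ of $H$. No term of this sum ever decreases, so Equations~\ref{eqn:overlap} and~\ref{eqn:growth} give
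\[
\Psi_t - \Psi_{t-1} \geq |E_t| - n \geq h - b - n.
\]
But $\Psi_0 = 0$ and $\Psi_L \leq 2h\ln n \leq hL/2$. Thus $h - b - n \leq h/2$. \qed
\end{proof}

\subsection{Routing and scheduling}

\begin{proposition} \label{prop:route}
Let $G$ be a connected graph with $n$ vertices and $m$ edges. There is a connected spanning subgraph $H$ with at most $10n$ edges, and a fixed schedule of $4L\lceil 2m/n\rceil + 1$ rounds on $H$, which delivers one bit from $u$ to $v$ for every channel $(u,v)$ of $G$.
\end{proposition}

\begin{proof}
The schedule consists of $\lceil 2m/n \rceil$ \emph{windows} of $4L$ rounds each, followed by one extra round. Label the rounds of each window, in order, by
\begin{equation} \label{eqn:window}
1, 2, \dots, L, \quad L, \dots, 2, 1, \quad 1, 2, \dots, L, \quad L, \dots, 2, 1.
\end{equation}
A \emph{route} is a path together with a round in which to cross each of its edges, where the rounds lie in a single window and strictly increase along the path. (A bit following the route waits at a vertex between crossings.) A route is \emph{free} if it crosses no edge in a round in which an already booked route crosses that edge.

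Start with no edges in $H$, and consider the $2m$ channels $(u,v)$ of $G$ in any order.
\begin{itemize}
\item If $H$ contains a free route from $u$ to $v$, book one such route for the bit of $(u,v)$.
\item Otherwise, put the edge $uv$ into $H$, and schedule the bit to be sent directly in the extra round.
\end{itemize}
A channel of $H$ with nothing scheduled in a round carries a $0$. By construction, every bit is delivered and no two bits collide. In particular, $H$ is connected. It remains to count its edges.

At most $2m$ routes are booked, so some window ends up with at most $n$ of them. Fix this window. Let $E_t$ be the set of edges of the final $H$ that are crossed in none of its four rounds with label $t$. A route crosses at most one edge per round, so $E_t$ omits at most $4n$ edges of $H$. By Lemma~\ref{lem:sparse}, it suffices to show that there is no unimodal cycle.

Suppose there is one. Among its edges, let $uv$ be the last to have entered $H$, and say that it entered when $(u,v)$ was considered. The rest of the cycle is a path $P$ from $u$ to $v$, which already lay in $H$ at that moment. Walk once around the cycle, in either direction, beginning at the common start of its two increasing paths. The labels strictly increase and then strictly decrease, so they form a subsequence of $1,\dots,L,L,\dots,1$. Two such laps in the appropriate direction contain $P$, so the labels along $P$ form a subsequence of~(\ref{eqn:window}).

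Hence $P$ can be made into a route in our window, with each edge crossed in a round that bears its label. By the definition of the sets $E_t$, this route is free when the procedure ends, so it was free when $(u,v)$ was considered. But then $uv$ would not have been added. \qed
\end{proof}

\begin{proof}[of Theorem~$\ref{thm:main}$]
Let $\pi$ be the given protocol. Take $H$ and the schedule from Proposition~\ref{prop:route}, and let $S = 4L\lceil 2m/n\rceil + 1$. Running the schedule once for each round of $\pi$ gives an $ST$-round protocol $\pi'$ on $H$. The bits that a party receives in the noiseless run of $\pi'$ include all those she receives in the noiseless run of $\pi$.

Apply Proposition~\ref{prop:code} to $\pi'$. The resulting simulation has $16ST$ rounds and tolerates the bit error rate $\frac{1}{512 \cdot 10n}$. Finally, $S = \O\left(\frac{m\log n}{n}\right)$, because $m \geq n-1$ and $n \geq 2$. \qed
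\end{proof}

The subgraph and the schedule can be computed in deterministic polynomial time, since finding a free route is a reachability problem on pairs of a vertex and a round. We make no efficiency claim for the compiler. Explicit tree codes have recently been announced~\cite{do26,wan26}, but for Theorem~\ref{thm:main} existence is enough.

\appendix
\section{Proof of Proposition~\ref{prop:code}} \label{apx:compiler}

\subsection{Description of the compiler}

We need a tree code with four input symbols and one byte per output symbol. Regard $\F_4$ as a subfield of $\F_{256}$.

\begin{lemma} \label{lem:code}
For every $N$ there is a length-preserving map $\chi$, from strings over $\F_4$ of length at most $N$ to strings over $\F_{256}$, with the following properties. The symbol $\chi(a)_j$ depends only on $a_1,\dots,a_j$. If $a, a' \in \F_4^\tau$ first differ at position $s$, then $\chi(a)$ and $\chi(a')$ differ in more than half of the positions $s,\dots,\tau$.
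\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_N \in \F_{256}$ independently and uniformly, and set $\chi(a)_j = \sum_{i=1}^{j} g_{j-i+1}\,a_i$. On positions $s,\dots,\tau$, the difference $\chi(a) - \chi(a')$ equals $\chi(z)$, where $z = (a_s - a'_s,\dots,a_\tau - a'_\tau)$. So it suffices that, for each $\ell \leq N$ and each $z \in \F_4^\ell$ with $z_1 \neq 0$, fewer than half the symbols of $\chi(z)$ are zero.

The symbol $\chi(z)_j$ is $z_1 g_j$ plus a function of $g_1,\dots,g_{j-1}$, so $\chi(z)$ is uniform in $\F_{256}^\ell$. It therefore has at least $\ell/2$ zeros with probability at most $2^\ell\, 256^{-\ell/2} = 8^{-\ell}$. The total probability of failure is at most $\sum_{\ell=1}^{N} 4^\ell\, 8^{-\ell} < 1$. \qed
\end{proof}

Let $\pi$ be a $T$-round protocol on $H$, and extend it by having everyone send zeros forever after round $T$. View $\{0,1\}^*$ as a binary tree, in which a string is adjacent to its two one-bit extensions. Identify $\F_4$ with the four \emph{edits}: append $0$, append $1$, delete the last bit (if any), and do nothing. An edit moves a string across at most one edge of the tree.

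For each channel $e$, the sender keeps a \emph{draft} $w_e \in \{0,1\}^*$ and the receiver keeps an \emph{estimate} $\hat w_e$ of it. Both are initially empty. The simulation has $2T$ \emph{steps} of $8$ rounds each, and uses the code $\chi$ with $N = 2T$. In step $\tau$, each party does the following.
\begin{enumerate}
\item Let $k$ be the length of the shortest of her estimates. For each outgoing channel $e$, she computes the \emph{target} $z_e$: the $k+1$ bits that she would send on $e$ in the first $k+1$ rounds of $\pi$, had she received the first $k$ bits of each estimate.
\item She makes the edit that moves $w_e$ one edge closer to $z_e$ in the tree, doing nothing if $w_e = z_e$. She sends the byte $\chi(a)_\tau$ on $e$, where $a \in \F_4^\tau$ lists all her edits to $w_e$ so far.
\item For each incoming channel $f$, she \emph{decodes} the $\tau$ bytes received so far to the $\hat a \in \F_4^\tau$ for which $\chi(\hat a)$ is nearest in Hamming distance, breaking ties lexicographically. She resets $\hat w_f$ to the result of applying the edits $\hat a$ to the empty string.
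\end{enumerate}
At the end, she outputs the first $T$ bits of each of her estimates.

\subsection{Analysis of the compiler}

Fix the inputs and an execution. Call a step \emph{noisy} if some bit in the network is flipped during it, and let $q$ be the number of noisy steps. Call a step \emph{bad} if some decoding performed in it is wrong.

\begin{lemma} \label{lem:decode}
Every decoded sequence is correct except possibly in its last $4q$ edits, and at most $4q$ steps are bad.
\end{lemma}

\begin{proof}
Suppose a sequence $\hat a$ decoded in step $\tau$ first differs from the true sequence $a$ at position $s$. The codewords $\chi(a)$ and $\chi(\hat a)$ agree before position $s$, so on the interval $[s,\tau]$ the received word is at least as near to $\chi(\hat a)$ as to $\chi(a)$. By Lemma~\ref{lem:code} and the triangle inequality, more than a quarter of the steps in $[s,\tau]$ are noisy. In particular, this interval has length at most $4q$.

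Now take such an interval ending at the last bad step, then one ending at the last bad step before that interval, and so on. These intervals are disjoint and cover all the bad steps, and their total length is at most $4q$. \qed
\end{proof}

Let $\sigma_e$ be the infinite sequence sent on channel $e$ in the noiseless run of $\pi$. For a string $w$, let $c_e(w)$ be the length of the longest common prefix of $w$ and $\sigma_e$, and define its \emph{score} by
\[
\varphi_e(w) = 2c_e(w) - |w|.
\]
Note that $\varphi_e(w) \leq c_e(w)$, and that the scores of adjacent strings differ by exactly $1$. Moreover, every string $w$ has exactly one neighbor with a higher score. This is the next prefix of $\sigma_e$ if $w$ is a prefix of $\sigma_e$, and it is the parent of $w$ otherwise.

Let $\Phi_\tau$ be the minimum of $\varphi_e(w_e)$ over all channels $e$ after step $\tau$, with $\Phi_0 = 0$. Clearly $\Phi_{\tau+1} \geq \Phi_\tau - 1$.

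\begin{lemma} \label{lem:progress}
If $\tau = 0$ or step $\tau$ is not bad, then $\Phi_{\tau+1} \geq \Phi_\tau + 1$.
\end{lemma}

\begin{proof}
At the start of step $\tau+1$, every estimate equals the corresponding draft. Fix a channel $e$. Among the channels into its sender, let $f$ minimize $c_f(w_f)$, and call the minimum $c$. All of her estimates have their first $c$ bits present and correct, so $k \geq c$ and the first $c+1$ bits of the target $z_e$ are correct. Also $|z_e| = k+1 \leq |w_f| + 1$. Therefore
\[
\varphi_e(z_e) \geq 2(c+1) - |w_f| - 1 = \varphi_f(w_f) + 1 \geq \Phi_\tau + 1.
\]
If $w_e = z_e$, or if the edit raises the score of $w_e$, then the new draft has score at least $\Phi_\tau + 1$. Otherwise, the path in the tree from $w_e$ to $z_e$ begins by lowering the score. It must then keep lowering the score, since each string along it is entered from its only higher neighbor. So the new draft, which lies on this path, has score at least $\varphi_e(z_e) \geq \Phi_\tau + 1$. \qed
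\end{proof}

\begin{proof}[of Proposition~$\ref{prop:code}$]
The simulation has $16T$ rounds. If at most $T/16$ bits are flipped, then $q \leq T/16$. By Lemmas~\ref{lem:decode} and~\ref{lem:progress}, $\Phi$ rises by at least $1$ in all but at most $4q$ steps, and it falls by at most $1$ in each of the others. Hence $\Phi_{2T} \geq 2T - 8q$.

By Lemma~\ref{lem:decode} again, the final estimate $\hat w_e$ and the final draft $w_e$ each arise from a common string by at most $4q$ edits. Their scores thus differ by at most $8q$, and
\[
c_e(\hat w_e) \geq \varphi_e(\hat w_e) \geq 2T - 16q \geq T.
\]
So the first $T$ bits of every estimate are correct. \qed
\end{proof}

\end{document}
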